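\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,amsmath,amssymb,amsthm}
\usepackage[hmargin=25mm,vmargin=28mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\tN}{\widetilde{\mathcal{N}}}
\newcommand{\tu}{\widetilde{u}}
\newcommand{\dif}{\,\mathrm{d}}
\DeclareMathOperator{\diam}{diam}

\title{Lifting of fractional Sobolev mappings by midpoint subdivision}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\pi:\tN\to\N$ be a non-trivial Riemannian covering between compact connected
manifolds, and let $\M$ be a compact simply-connected manifold of dimension at
least $2$. Mironescu and Van Schaftingen, completing the work of Bethuel and
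Chiron, showed that all the maps in $W^{s,p}(\M,\N)$ lift to $W^{s,p}(\M,\tN)$
exactly when $sp\notin[1,2)$. We give a short proof of this theorem. In the main
case, $0<s<1$ and $sp\ge2$, the lifting is obtained by cutting segments in two and
triangles in four. This argument needs no approximation theorem, no Sobolev
embedding and no slicing.
\end{abstract}

\maketitle

\section{Introduction}

Consider a Riemannian covering $\pi:\tN\to\N$ and a Riemannian manifold $\M$. Our
standing assumptions are
\begin{gather}
\label{a1}
\N\text{ and }\tN\text{ are compact, connected and without boundary},\\
\label{a2}
\pi\text{ has }\kappa\ge2\text{ sheets},\\
\label{a3}
\M\text{ is compact and simply-connected, with or without boundary, and }
m:=\dim\M\ge2.
\end{gather}
A \emph{lifting} of $u:\M\to\N$ is a map $\tu:\M\to\tN$ with $\pi\circ\tu=u$ a.e.
Given $s>0$ and $1\le p<\infty$, one asks whether each map of class $W^{s,p}$ has a
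lifting of the same class.

The spaces are defined as follows. All geodesic distances are denoted by $d$. For
$0<s<1$, a measurable map $u$ is in $W^{s,p}(\M,\N)$ when
\[
|u|_{W^{s,p}(\M)}^p:=\int_\M\int_\M\frac{d(u(x),u(y))^p}{d(x,y)^{m+sp}}\dif x\dif y<\infty .
\]
For general $s$, we embed $\N$ in some $\R^\nu$ and take the $\N$-valued elements of
$W^{s,p}(\M,\R^\nu)$. The two definitions agree for $s<1$. The same conventions
apply to $\tN$.

The question was answered for the covering $\R\to\mathbb S^1$ by Bourgain, Brezis
and Mironescu \cite{BBM}. Bethuel and Chiron \cite{BC} dealt with general targets,
but under \eqref{a1}--\eqref{a3} the range $0<s<1$, $2\le sp<m$ remained open. It
was settled by Mironescu and Van Schaftingen, who thus obtained the following
statement.

\begin{theorem}[{\cite[Theorem 1]{MVS}}]
\label{main}
Assume \eqref{a1}--\eqref{a3}. Let $s>0$ and $1\le p<\infty$.\\
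Every $u\in W^{s,p}(\M,\N)$ has a lifting in $W^{s,p}(\M,\tN)$ if and only if
$sp<1$ or $sp\ge2$.
\end{theorem}

The proof in \cite{MVS} goes through approximation. A reverse oscillation
inequality, derived from Morrey's embedding, and a slicing argument yield an a
priori bound for continuous liftings. The density theorem of Brezis and Mironescu
\cite{BM15} supplies approximating maps that are continuous outside a set of
codimension at least $3$. These are lifted thanks to a general position argument,
and one passes to the limit. Manifolds are reduced to Euclidean domains by tubular
neighborhoods and reflections. The later extension to non-compact coverings
\cite{VS23} rests on the same inequality and the same density theorem.

\smallskip
Our proof of the case $0<s<1$, $sp\ge2$ uses none of these tools and works with $u$
itself. When $u(x)$ and $u(y)$ are close, the fibers above them are canonically
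identified. The pairs $(x,y)$ for which they are not close form a set of finite
measure for $|x-y|^{-m-sp}\dif x\dif y$, and halving a segment scales this measure
by $2^{-sp}$. A segment has two halves and $2\cdot2^{-sp}<1$, so repeated halving
identifies the fibers at the two ends of almost every segment. A triangle has four
quarters and $4\cdot2^{-sp}\le1$, so these identifications are compatible around
almost every triangle. This gives liftings on convex sets, with an explicit bound
(Proposition~\ref{local}). They are glued by monodromy.

\smallskip
Several of these ideas have a history. The quartering of triangles is the one in
the Goursat--Pringsheim proof of Cauchy's theorem. Halving segments to estimate the
measure of the pairs where a map has a large increment appears in
\cite[\S5]{VS20}. Producing a multiplicative quantity by dyadic refinement is the
principle of the sewing lemma \cite{Gub,FPM}, and flatness for defects of order
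larger than $2$ is the subject of the knitting lemma \cite{CM,RT}; those results
assume pointwise bounds, whereas we only have bounds in measure. Testing a Sobolev
map on generic simplices is a familiar strategy, developed at length in
\cite{BPVS}. No result from these works is used below.

\smallskip
The plan is the following. Section~\ref{s2} contains the little that we need on
coverings. Section~\ref{s3}, which is the heart of the proof, constructs liftings
on convex sets, and Section~\ref{s4} passes to $\M$. This finishes the case that is
proved in \cite{MVS}. For the other exponents, \cite{MVS} refers to \cite{BC}, and
the reader may do the same. To keep the paper self-contained, we prove these cases
in Section~\ref{s5}.

\section{Identification of nearby fibers}
\label{s2}

The map $\pi$ is $1$-Lipschitz. By lifting a minimizing geodesic, we therefore see
that
\begin{equation}
\label{near}
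\forall\,a\in\N,\ \forall\,\xi\in\tN,\ \exists\,\eta\in\pi^{-1}(a)
\text{ such that }d(\eta,\xi)=d(a,\pi(\xi)).
\end{equation}
Since $\pi$ is locally injective and $\tN$ is compact, we can fix $\delta>0$ such
that
\begin{equation}
\label{sep}
[\pi(\xi)=\pi(\eta)\text{ and }\xi\ne\eta]\implies d(\xi,\eta)\ge3\delta .
\end{equation}
Let $a,b\in\N$ satisfy $d(a,b)<\delta$, and let $\xi\in\pi^{-1}(b)$. By
\eqref{near} and \eqref{sep}, exactly one point of $\pi^{-1}(a)$ is at distance
less than $\delta$ from $\xi$. We call it $\tau(a,b)\xi$. It depends continuously
on $(a,\xi)$, and
\begin{equation}
\label{iso}
d(\tau(a,b)\xi,\xi)=d(a,b).
\end{equation}
The map $\tau(a,b):\pi^{-1}(b)\to\pi^{-1}(a)$ is a bijection, with inverse
$\tau(b,a)$. Moreover,
\begin{equation}
\label{tri}
\tau(a,b)\,\tau(b,c)=\tau(a,c)
\quad\text{if the mutual distances of $a,b,c$ are less than $\delta$}.
\end{equation}
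Indeed, the two sides send any $\xi\in\pi^{-1}(c)$ to points of $\pi^{-1}(a)$ that
are less than $3\delta$ apart.

\section{Lifting on convex sets}
\label{s3}

In this section, $\Omega\subset\R^m$ is a non-empty bounded convex open set and
$0<s<1$. We write $|A|$ for the Lebesgue measure of $A$, and we equip $\Omega^2$
with the measure
\[
\dif\mu:=\frac{\dif x\dif y}{|x-y|^{m+sp}},
\]
which has the same null sets as the Lebesgue measure.

\subsection{The subdivision argument}

We call the elements of $\Omega^2$ \emph{segments} and those of $\Omega^3$
\emph{triangles}. The \emph{children} of a segment $(x,y)$ with midpoint $c$ are
$(x,c)$ and $(c,y)$. The \emph{children} of a triangle $(x,y,z)$ are
\[
(x,z',y'),\quad(z',y,x'),\quad(y',x',z),\quad(z',y',x'),
\]
where $x':=(y+z)/2$, $y':=(x+z)/2$ and $z':=(x+y)/2$. Thus, for $n\in\{1,2\}$, an
element of $\Omega^{n+1}$ has $2^n$ children. Each of the $2^n$ maps from parent to
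child is linear, halves the diameter, and has Jacobian $2^{-nm}$ in absolute value.

For $A\subset\Omega^{n+1}$, let $A[r]$ be the set of the elements of $A$ of
diameter at most $r$. By dominated convergence, if $A\subset\Omega^2$ and
$\mu(A)<\infty$, then
\begin{equation}
\label{small}
|A[r]|\le r^{m+sp}\mu(A[r])=o(r^{m+sp})\quad\text{as }r\to0.
\end{equation}

\begin{lemma}
\label{goursat}
Let $n\in\{1,2\}$ and let $D\subset\Omega^{n+1}$ be measurable. Assume that almost
every element of $D$ has a child in $D$, and that $|D[r]|=o(r^{n(m+1)})$ as
$r\to0$.\\
Then $|D|=0$.
\end{lemma}

\begin{proof}
Up to a null set, $D[r]$ is covered by the preimages of $D[r/2]$ under the $2^n$
maps above. Hence $|D[r]|\le2^{n(m+1)}|D[r/2]|$. Iterating,
$|D[r]|\le2^{kn(m+1)}|D[2^{-k}r]|$, and this tends to $0$ as $k\to\infty$.
\end{proof}

\subsection{Transport along segments}

Until the end of Section~\ref{s3}, we assume that
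\begin{equation}
\label{hyp}
0<s<1,\quad sp\ge2,\quad u\in W^{s,p}(\Omega,\N),
\end{equation}
and we fix an everywhere defined Borel representative of $u$.

\begin{lemma}
\label{segments}
Assume \eqref{hyp}.\\
There exist a set $F\subset\Omega^2$ with
$\mu(F)\le2\delta^{-p}|u|^p_{W^{s,p}(\Omega)}$ and, for a.e.\ $(x,y)\in\Omega^2$, a
bijection $T(x,y):\pi^{-1}(u(y))\to\pi^{-1}(u(x))$ such that
\begin{enumerate}
\item[(i)] if $T$ is defined on $(x,y)$, then it is defined on its children, and
$T(x,y)=T(x,c)\,T(c,y)$;
\item[(ii)] if $(x,y)\notin F$, then $d(u(x),u(y))<\delta$ and
$T(x,y)=\tau(u(x),u(y))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $E_0:=\{(x,y)\in\Omega^2;\ d(u(x),u(y))\ge\delta\}$, and let $E_{k+1}$ be the
set of segments that have a child in $E_k$. Chebyshev's inequality gives
$\mu(E_0)\le\delta^{-p}|u|^p_{W^{s,p}(\Omega)}$. Changing variables from parent to
child, we get
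\[
\mu(E_{k+1})\le2\cdot2^{m}\cdot2^{-(m+sp)}\mu(E_k)\le\tfrac12\,\mu(E_k).
\]
So $F:=\bigcup_{k\ge0}E_k$ has the required measure, and almost every segment
belongs to only finitely many of the sets $E_k$.

We define bijections $T_k(x,y)$, for $(x,y)\notin E_k$, by
\[
T_0(x,y):=\tau(u(x),u(y)),\qquad T_{k+1}(x,y):=T_k(x,c)\,T_k(c,y).
\]
Then $T_{k+1}=T_k$ outside $E_k\cup E_{k+1}$. For $k=0$ this is \eqref{tri}, and
the general case follows by induction, applying the previous case to the two
children. Hence, if $(x,y)$ belongs to only finitely many $E_k$, then $T_k(x,y)$ is
defined and independent of $k$ for large $k$. We let $T(x,y)$ be this value.
Properties (i) and (ii) are immediate.
\end{proof}

There is no measurability issue. If we label the points of each fiber by means of
$\kappa$ Borel sections of $\pi$, then $T_k$ and $T$ become Borel maps with values
in the permutations of $\{1,\dots,\kappa\}$.

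\subsection{Transport around triangles}

\begin{lemma}
\label{triangles}
Assume \eqref{hyp}.\\
For a.e.\ $(x,y,z)\in\Omega^3$, we have
\begin{equation}
\label{flat}
T(x,y)\,T(y,z)=T(x,z).
\end{equation}
\end{lemma}

\begin{proof}
For almost every triangle, $T$ is defined on its sides and on the sides of its
children. Let $D$ be the set of triangles for which the terms in \eqref{flat} are
defined but the equality fails. If the four children of $(x,y,z)$ satisfy
\eqref{flat}, then, using Lemma~\ref{segments}\,(i) in the first and last steps,
\begin{align*}
T(x,y)\,T(y,z)&=T(x,z')\,T(z',y)\,T(y,x')\,T(x',z)\\
&=T(x,z')\,T(z',x')\,T(x',z)\\
&=T(x,z')\,T(z',y')\,T(y',x')\,T(x',z)\\
&=T(x,y')\,T(y',z)=T(x,z).
\end{align*}
Thus almost every element of $D$ has a child in $D$.

By Lemma~\ref{segments}\,(ii) and \eqref{tri}, a triangle in $D[r]$ has a side in
$F[r]$. Its third vertex lies in a ball of radius $r$ around one end of that side.
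With $\omega_m$ the volume of the unit ball, \eqref{small} gives
\[
|D[r]|\le3\,\omega_m\,r^m\,|F[r]|=o(r^{2m+sp}).
\]
Since $sp\ge2$, Lemma~\ref{goursat} applies with $n=2$.
\end{proof}

\subsection{Construction of the liftings}

\begin{proposition}
\label{local}
Assume \eqref{hyp}.\\
Then $u$ has liftings $\tu_1,\dots,\tu_\kappa$ such that
$\pi^{-1}(u(x))=\{\tu_1(x),\dots,\tu_\kappa(x)\}$ for a.e.\ $x\in\Omega$ and
\[
|\tu_i|_{W^{s,p}(\Omega)}^p\le
\Bigl(1+2\Bigl(\frac{\diam\tN}{\delta}\Bigr)^p\Bigr)\,|u|_{W^{s,p}(\Omega)}^p,
\quad i=1,\dots,\kappa.
\]
\end{proposition}

\begin{proof}
By Fubini's theorem, there is $z\in\Omega$ such that \eqref{flat} holds for a.e.\
$(x,y)$. Write $\pi^{-1}(u(z))=\{\xi_1,\dots,\xi_\kappa\}$ and set
\[
\tu_i(x):=T(x,z)\,\xi_i .
\]
These points exhaust $\pi^{-1}(u(x))$, because $T(x,z)$ is a bijection. By
\eqref{flat}, $\tu_i(x)=T(x,y)\,\tu_i(y)$ for a.e.\ $(x,y)$. By
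Lemma~\ref{segments}\,(ii) and \eqref{iso}, we then have
$d(\tu_i(x),\tu_i(y))=d(u(x),u(y))$ a.e.\ outside $F$. Therefore
\[
|\tu_i|_{W^{s,p}(\Omega)}^p\le|u|_{W^{s,p}(\Omega)}^p+(\diam\tN)^p\,\mu(F).\qedhere
\]
\end{proof}

\section{From convex sets to manifolds}
\label{s4}

\subsection{Uniqueness}

The next fact is well known \cite{BBM,BC,MVS}. For $s<1$, it is the case $n=1$ of
the subdivision argument.

\begin{lemma}
\label{unique}
Let $\Omega\subset\R^m$ be bounded, convex and open, and let $sp\ge1$.\\
If $v,w\in W^{s,p}(\Omega,\tN)$ lift the same map, then $v=w$ a.e.\ or $v\ne w$ a.e.
\end{lemma}

\begin{proof}
We may assume that $\pi\circ v=\pi\circ w$ everywhere. Set $A:=\{v=w\}$.

Suppose that $s<1$, and let $D$ be the set of segments with exactly one end in $A$.
Every element of $D$ has a child in $D$. By \eqref{sep},
$d(v(x),v(y))+d(w(x),w(y))\ge3\delta$ for $(x,y)\in D$, so that $\mu(D)<\infty$. By
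\eqref{small} and Lemma~\ref{goursat}, $2|A|\,|\Omega\setminus A|=|D|=0$.

If $s\ge1$, then by \eqref{sep} the characteristic function of $A$ is a Lipschitz
function of $(v,w)$. It is thus a $\{0,1\}$-valued $W^{1,1}$ function, hence
constant.
\end{proof}

\subsection{Proof of Theorem~\ref{main} when $0<s<1$ and $sp\ge2$}
\label{s42}

A \emph{cell} is an open subset of $\M$ which, in a smooth chart defined near its
closure, is a cube (with one face in $\partial\M$ if the cell meets $\partial\M$).
The cells form a basis of the topology of $\M$. The charts are bi-Lipschitz on
them, so Proposition~\ref{local} and Lemma~\ref{unique} hold on cells. If
$B_1,\dots,B_N$ are cells covering $\M$, with Lebesgue number $\lambda$, then every
measurable map $v$ from $\M$ to a compact manifold satisfies
\begin{equation}
\label{patch}
|v|^p_{W^{s,p}(\M)}\le\sum_{i=1}^N|v|^p_{W^{s,p}(B_i)}
+\frac{(\diam v(\M))^p\,|\M|^2}{\lambda^{m+sp}} .
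\end{equation}

Let $u\in W^{s,p}(\M,\N)$. For a cell $B$, let $L(B)$ be the set of the liftings of
$u_{|B}$ in $W^{s,p}(B,\tN)$, modulo equality a.e. Any element of $L(B)$ agrees on
a set of positive measure with one of the maps $\tu_i$ of
Proposition~\ref{local}, and hence a.e.\ by Lemma~\ref{unique}. So $L(B)$ consists
of exactly $\kappa$ maps, any two of which differ a.e. It follows that the
restriction $L(B)\to L(B')$ is a bijection whenever $B'\subset B$.

Consequently, the germs of these local liftings form a $\kappa$-sheeted covering
space of $\M$, whose sheets over a cell $B$ are the elements of $L(B)$. As $\M$ is
simply-connected, this covering has a continuous section
\cite[Proposition 1.33]{Hat}. In other words, we can pick one element in each
$L(B)$ so that these choices agree a.e.\ on overlaps. They define a lifting $\tu$
of $u$, and $\tu\in W^{s,p}(\M,\tN)$ by \eqref{patch}.\qed

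\section{The other exponents}
\label{s5}

The conclusions of this section go back to \cite{BC}. The arguments in
Sections~\ref{s52} and \ref{s53} are adapted from \cite{BBM,BC}. We regard $\N$ and
$\tN$ as submanifolds of Euclidean spaces, and we identify cells with
$Q:=(0,1)^m$. We write $\Delta_hf(x):=f(x+h)-f(x)$, and $\lesssim$ for an
inequality up to a constant.

\subsection{Proof of Theorem~\ref{main} when $s\ge1$ and $sp\ge2$}

We use three classical facts on $W^{s,p}(Q)$, with $s\ge1$ and $1\le p<\infty$.
\begin{enumerate}
\item[(a)] If $sp>1$, then $W^{s,p}\cap L^\infty\subset W^{1/2,2sp}$
(Gagliardo--Nirenberg; see \cite[Theorem 1]{BM18}).
\item[(b)] If $f\in W^{s,p}\cap L^\infty$ is vector-valued and $G$ is smooth, then
$G\circ f\in W^{s,p}$ \cite[Chapter 5]{RS}.
\item[(c)] Let $s$ be a non-integer and $\ell>s$ an integer. Then $f\in L^p$ is in
$W^{s,p}$ if and only if $|\Delta_h^\ell f(x)|^p\,|h|^{-m-sp}$ is integrable on
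$\{(x,h);\ x,\,x+\ell h\in Q\}$ \cite[\S1.11.9]{Tri}.
\end{enumerate}

Let $u\in W^{s,p}(\M,\N)$ and $q:=2sp$. By (a) and \eqref{patch},
$u\in W^{1/2,q}(\M,\N)$. Since $q/2\ge2$, Section~\ref{s42} provides a lifting
$\tu\in W^{1/2,q}(\M,\tN)$. We check that $\tu\in W^{s,p}$ on each cell.

Cover $\tN$ by finitely many open sets $V_j$ on which $G_j\circ\pi$ is the
identity, for some smooth maps $G_j$ defined on $\R^\nu$. By (b),
$f_j:=G_j\circ u\in W^{s,p}(Q)$. With $\ell:=\lceil s\rceil$, we claim that
\begin{equation}
\label{diff}
|\Delta_h^\ell\tu(x)|\lesssim\sum_j|\Delta_h^\ell f_j(x)|
+\sum_{i=0}^{\ell-1}|\Delta_h\tu(x+ih)|^{2s}.
\end{equation}
Indeed, if the last sum is below some fixed positive number, then the points
$\tu(x),\dots,\tu(x+\ell h)$ lie in a single $V_j$, and
$\Delta^\ell_h\tu(x)=\Delta^\ell_hf_j(x)$. Otherwise, \eqref{diff} holds because
$\tu$ is bounded.

If $s$ is not an integer, we raise \eqref{diff} to the power $p$, integrate against
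$|h|^{-m-sp}\dif x\dif h$, and conclude by (c).

If $s=\ell$ is an integer, we take $h=te$ with $|e|=1$. Since $\tu\in W^{1/2,q}$,
we have $\Delta_h\tu=o(t^{1/2})$ in $L^q_{loc}$, so the last sum in \eqref{diff} is
$o(t^s)$ in $L^p_{loc}$. Dividing by $t^s$ and letting $t\to0$, we find that
\[
|\langle\partial_e^s\tu,\varphi\rangle|\lesssim
\sum_j\int_Q|\partial_e^sf_j|\,|\varphi|,\quad\forall\,\varphi\in C_c^\infty(Q).
\]
Hence $\partial_e^s\tu\in L^p(Q)$ for every $e$. The operators $\partial_e^s$ span
all the derivatives of order $s$, and so $\tu\in W^{s,p}(Q)$.\qed

\subsection{Proof of Theorem~\ref{main} when $sp<1$}
\label{s52}

We first lift $u\in W^{s,p}(Q,\N)$. On each dyadic cube $P\subset Q$ of side
$2^{-k}$, let $u_k:=u(x_P)$, where $x_P\in P$ is such that
$\int_Pd(u(x),u(x_P))^p\dif x$ does not exceed its average over all choices of
$x_P$. Then
\[
\sum_{k\ge0}2^{ksp}\|d(u,u_k)\|_{L^p}^p\le
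\sum_{k\ge0}2^{k(m+sp)}\iint_{|x-y|\le\sqrt m\,2^{-k}}d(u(x),u(y))^p\dif x\dif y
\lesssim|u|^p_{W^{s,p}(Q)}.
\]
By \eqref{near}, we can choose successively liftings $\tu_k$ of $u_k$, constant on
the same cubes as $u_k$, with $d(\tu_k,\tu_{k-1})=d(u_k,u_{k-1})$. Set
$w_k:=\tu_k-\tu_{k-1}$ and $c_k:=2^{ks}\|w_k\|_{L^p}$, so that $(c_k)\in\ell^p$.
Then $\tu:=\tu_0+\sum_{k\ge1}w_k$ converges a.e.\ and lifts $u$.

Since $w_k$ is constant on dyadic cubes of side $2^{-k}$, we have
$\|\Delta_hw_k\|_{L^p}\lesssim\min\{1,2^k|h|\}^{1/p}\|w_k\|_{L^p}$, with norms taken
where the functions are defined. Thus, for $j\in\mathbb Z$,
\[
2^{js}\sup_{|h|\le2^{-j}}\|\Delta_h\tu\|_{L^p}\lesssim
\sum_{k\ge1}c_k\min\bigl\{2^{(j-k)s},2^{(k-j)(1/p-s)}\bigr\}.
\]
As $0<s<1/p$, Young's inequality shows that the right-hand side is in
$\ell^p(\mathbb Z)$. Hence $\tu\in W^{s,p}(Q,\tN)$.

Now let $u\in W^{s,p}(\M,\N)$. Cover $\M$ by cells $B_1,\dots,B_N$, lift $u$ on
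each of them, and use the $i$th lifting on $B_i\setminus\bigcup_{j<i}B_j$. Two
points that lie in the same cells receive their values from the same lifting. The
other pairs contribute at most
$(\diam\tN)^p\sum_i|\mathbf 1_{B_i}|^p_{W^{s,p}(\M)}$ to the Gagliardo integral,
and this is finite because $sp<1$.\qed

\subsection{Proof of Theorem~\ref{main} when $1\le sp<2$}
\label{s53}

The fundamental group of $\N$ acts on a fiber as a transitive group of permutations
of $\kappa\ge2$ points. The average number of fixed points in such a group is $1$,
while the identity has $\kappa$ of them. So some element has none (this is Jordan's
theorem). We thus get a smooth loop $\gamma:\mathbb S^1\to\N$ with no continuous
lifting $\mathbb S^1\to\tN$.

Identify a coordinate ball in the interior of $\M$ with $\{|x|<3\}$. Let $\chi$ be a
smooth cut-off function, equal to $1$ for $|x|\le3/2$ and to $0$ for $|x|\ge2$. Set
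\[
\Phi(x):=|x|^2-1+\imath\,\chi(x)\,x_m\in\mathbb C,\qquad u:=\gamma(\Phi/|\Phi|),
\]
and extend $u$ to $\M$ by the constant $\gamma(1)$. Then $u$ is smooth outside
$\Sigma:=\{|x|=1,\ x_m=0\}$, which is non-empty since $m\ge2$.

Near a point of $\Sigma$, $\Phi$ is a submersion, so $u=\gamma(y/|y|)$ in suitable
coordinates $(y,z)\in\mathbb C\times\R^{m-2}$. Split this map by a dyadic partition
of unity in $|y|$. The piece supported where $|y|\approx2^{-j}$ has norm
$O(2^{j(k-2/p)})$ in $W^{k,p}$ for each integer $k\ge0$, and thus, by
interpolation, norm $O(2^{j(s-2/p)})$ in $W^{s,p}$. These norms are summable
because $sp<2$. Hence $u\in W^{s,p}(\M,\N)$.

Suppose that $u$ has a lifting $\tu\in W^{s,p}(\M,\tN)$. On a small ball away from
$\Sigma$, the map $u$ has $\kappa$ smooth liftings, which exhaust the fibers. By
Lemma~\ref{unique}, $\tu$ equals one of them a.e. So $\tu$ has a continuous
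representative off $\Sigma$. Its restriction to a small circle
$\{|y|=\varepsilon,\ z=0\}$ gives a continuous lifting of $\gamma$, which is a
contradiction. This completes the proof of Theorem~\ref{main}.\qed

\end{document}
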